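\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\Gtop}{\mathcal G_{\mathrm{top}}}
\newcommand{\iso}{\cong}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Def}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Presentations of Orbifolds by Lifting Idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Henriques and Metzler showed that a gerbe with trivial finite abelian band on a manifold is the quotient of a manifold by a product of unitary groups. We give a proof that uses no homotopy theory: the necessary vector bundle is assembled over a finite open cover, using partitions of unity and Newton's iteration for idempotents. The same argument proves Pardon's theorem that every orbifold with stabilizers of bounded order is presentable.
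\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

To \emph{present} an orbifold is to exhibit it as the quotient $P/K$ of a smooth manifold by a locally free action of a compact Lie group. For an effective orbifold the orthonormal frame bundle does this. A stabilizer element that acts trivially on a chart also acts trivially on frames, so in the noneffective case one must find some other bundle that detects it. The difficulty is already present for a gerbe on a manifold, where the tangent bundle detects nothing.

Henriques and Metzler wrote any connected orbifold as the quotient of a gerbe with trivial finite abelian band $A$ by a compact group \cite[Thm.~5.5]{HM}, and proved that every such gerbe is itself presentable \cite[Thm.~5.7]{HM}. The second result, the deeper of the two, is a form of Serre's theorem on the topological Brauer group \cite{Gr}. For cyclic $A$, their proof classifies the gerbe by a map to $K(A,2)$ and lifts this map to $B(U(n)/A)$ by obstruction theory, using the fact that the higher cohomology of $K(A,2)$ is torsion.

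Pardon \cite{Pa} later presented every orbifold whose stabilizers have bounded order. He constructs a \emph{regular} vector bundle, one whose fibers are multiples of the regular representations of the stabilizers, as L\"uck and Oliver \cite{LO} had done for proper actions of discrete groups. His proof uses complexes of groups, Bott periodicity and an inertial Chern character. The shortest proof of his theorem known to us is the recent one of Becerra and Lupercio \cite{BL1}. They triangulate the orbifold and cancel the obstruction on each cell using Adams operations and Bott periodicity. They then pass from virtual bundles to actual ones by the connectivity of Stiefel manifolds, and finally smooth the resulting continuous bundle.

This note gives a proof with no cells and no obstructions to compute. Besides the local structure of orbifolds, it needs only linear algebra, partitions of unity, and the finite covering dimension of the underlying space. All bundles are smooth from the start. The whole construction is in Section~\ref{sec:regular}, and the theorems of Pardon and of Henriques and Metzler follow by taking frames (Thm.~\ref{thm:bounded} and Thm.~\ref{thm:gerbe} below). For completeness we also prove the remaining presentation results of \cite{HM} (Thm.~\ref{thm:PI} and Cor.~\ref{cor:center}), by the method used there. None of these statements is new; what is new is the argument of Section~\ref{sec:regular}.

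\subsection{The Method}\label{subsec:method}

The regular representation of a finite group, divided by its dimension, is an idempotent in the rational representation ring. Thus a regular bundle, divided by its rank, is locally an idempotent. Globally it is an idempotent up to a nilpotent error, and Newton's iteration removes the error. Two idempotents with nilpotent difference are equal, so the corrected bundles agree on overlaps and can be glued. The one point that needs care is that the iteration involves a subtraction. We choose the polynomial so that a partition of unity carries out this subtraction on actual bundles.

Several ingredients have precedents. The closest is \cite{BL1}, where a regular bundle is also improved by applying a polynomial operation and taking a complement. In the sequel \cite{BL2} the expression $6E^{\otimes2}-E^{\otimes3}$ appears for bundles of rank four on $S^4\times B(\mathbb Z/2)$; up to normalization this is the classical polynomial $3t^2-2t^3$ for lifting idempotents. Idempotence plays the role here that triviality of the inertial Chern character plays in \cite{Pa}. Gluing over two open sets after a correction in $K$-theory is the pattern of Gabber's work on Brauer groups of affine schemes \cite{Ga}, and de Jong \cite{dJ} improves twisted sheaves by taking the kernel of a map from a direct sum to a tensor product. Finally, the three parts of Prop.~\ref{prop:compare} adapt familiar arguments: embedding by a partition of unity (compare \cite[Cor.~1.4]{Pa}), nilpotence in $K$-theory (compare \cite{Se}), and power cancellation (compare \cite{Go}). We prove all three.

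\section{Groupoids}\label{sec:groupoids}

We fix notation, which is mostly that of \cite{HM}, and recall some standard facts. References are \cite{Mo} and \cite[Ch.~5]{MM}.

\subsection{Orbifold Groupoids}\label{subsec:orbifolds}

Manifolds are Hausdorff and second countable. An \emph{orbifold groupoid} $\GG$ is a smooth proper \'etale groupoid. We write $\GG_0$ for its manifold of objects, $m$ for the dimension of $\GG_0$, $S_x$ for the finite stabilizer group of $x\in\GG_0$, and $\Gtop$ for the space of orbits, which is separable and metrizable. An open set $U\subset\Gtop$ determines an orbifold groupoid, the restriction of $\GG$ to the preimage of $U$.

Equivalence always means Hilsum--Skandalis equivalence. It is given by a manifold with commuting actions of two groupoids, each principal over the objects of the other. A smooth functor that is fully faithful and is a surjective submersion on objects induces an equivalence. A \emph{presentation} of $\GG$ is an equivalence with a translation groupoid $P\rtimes K$, where $P$ is a manifold and $K$ is a compact Lie group.

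Every $x\in\GG_0$ is the center of a \emph{chart}: a neighborhood $\tilde U$, diffeomorphic to a ball, on which $\GG$ restricts to the translation groupoid of a linear action of $S_x$. By averaging in charts one obtains smooth partitions of unity subordinate to any open cover of $\Gtop$, and invariant Riemannian metrics.

Throughout the paper we put
\[
  r=m+2.
\]
(Any integer greater than both $m$ and $1$ would do.)

\begin{lemma}\label{lem:cover}
Given an open cover of $\Gtop$, there is a cover by $r$ open sets $W_1,\dots,W_r$, each of which is a disjoint union of open subsets of members of the given cover.
\end{lemma}

\begin{proof}
By Ostrand's theorem \cite[\S3.2]{En}, every open cover of a metrizable space of dimension at most $m$ is refined by a cover consisting of $m+1$ families of pairwise disjoint open sets. The space $\Gtop$ has dimension $m$, because $\GG_0\to\Gtop$ is an open surjection with discrete fibers between separable metrizable spaces, and such maps preserve dimension \cite[\S1.12]{En}.
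\end{proof}

\subsection{Gerbes}\label{subsec:gerbes}

Let $S^0_x\subset S_x$ be the subgroup acting trivially on a chart centered at $x$. The groupoid is \emph{purely ineffective} if $S^0_x=S_x$ for all $x$. In that case $M=\Gtop$ is a manifold, and $\GG$ represents a gerbe on $M$. As in \cite[Def.~5.4]{HM}, the gerbe has \emph{trivial abelian band} $A$ if there are isomorphisms $A\iso S_x$ that depend smoothly on $x$ and are preserved under conjugation by arrows. A chart is then an open subset of $M$ with the trivial action of $A$.

\subsection{Vector Bundles}\label{subsec:bundles}

A \emph{bundle} on $\GG$ is a smooth complex vector bundle $E\to\GG_0$ of constant finite rank, with a linear action of $\GG$. Each fiber $E_x$ is thus a representation of $S_x$. Maps of bundles are smooth and equivariant. A bundle \emph{over} an open set $U\subset\Gtop$ means a bundle on the restricted groupoid. Over the image of a chart $\tilde U$ centered at $x$, this is the same as an $S_x$-equivariant bundle on $\tilde U$. Bundles of equal rank over two open sets can be glued along an isomorphism over the intersection. Every bundle has an invariant Hermitian metric, so every subbundle is a direct summand.

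Write $kE$ for the direct sum of $k$ copies of $E$. Let $R(\GG)$ be the Grothendieck ring of bundles under $\oplus$ and $\otimes$, tensored with $\Q$. By definition, $[E]=[F]$ in $R(\GG)$ exactly when
\begin{equation}\label{eq:stable}
  kE\oplus C\iso kF\oplus C
\end{equation}
for some $k\geq1$ and some bundle $C$. Restriction to an open set is a ring homomorphism. We need no other facts from $K$-theory.

\section{Regular Bundles}\label{sec:regular}

\begin{Def}\label{def:regular}
A bundle $E$ of positive rank is \textbf{regular} if each $E_x$ is a multiple of the regular representation $\C[S_x]$. Its \textbf{normalized class} is
\[
  \cl{E}=[E]/\rk E\in R(\GG).
\]
\end{Def}

Equivalently, the character of each $E_x$ vanishes away from the identity. Hence sums and tensor products of regular bundles are regular, and so is a nonzero complement of one regular bundle in another. Regular bundles of equal rank have isomorphic fibers. Note also that $\cl{kE}=\cl{E}$.

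The following lemma turns information about fibers into global maps.

\begin{lemma}\label{lem:maps}
Let $E$ and $F$ be bundles such that $E_x$ embeds in $F_x$, as a representation of $S_x$, for every $x$. Then there are maps $f_1,\dots,f_r:E\to F$ such that at each point at least one $f_i$ is injective. In particular $E$ is a direct summand of $rF$.
\end{lemma}

\begin{proof}
Extend an embedding $E_x\to F_x$ to a map of ordinary vector bundles on a chart centered at $x$, and average it over $S_x$. The value at $x$ does not change, so we get an embedding of $E$ in $F$ over a neighborhood of the image of $x$ in $\Gtop$. By Lemma~\ref{lem:cover}, there is an open cover $W_1,\dots,W_r$ with an embedding over each $W_i$. Multiply these embeddings by a subordinate partition of unity and extend by zero to get the $f_i$. The map $(f_1,\dots,f_r):E\to rF$ is injective everywhere.
\end{proof}

\begin{proposition}\label{prop:compare}
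Let $E$ and $F$ be regular bundles.
\begin{enumerate}
\item\label{summand} Every bundle $C$ is a direct summand of a multiple of $E$.
\item\label{nilpotent} $(\cl{E}-\cl{F})^r=0$.
\item\label{cancel} If $\cl{E}=\cl{F}$, then some positive multiples of $E$ and $F$ are isomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
Any representation of $S_x$ of dimension $c$ embeds in $c\,\C[S_x]$. So (\ref{summand}) follows from Lemma~\ref{lem:maps}, applied to $C$ and $(\rk C)E$. For the other two parts we may pass to multiples and assume that $\rk E=\rk F$.

For (\ref{nilpotent}), take $f_1,\dots,f_r$ as in Lemma~\ref{lem:maps}, and form the tensor product of the $r$ two-term complexes $f_i:E\to F$. At each point one of the $f_i$ is an isomorphism, so the product complex is exact on every fiber. If $d$ is its differential, then $d+d^*$ is an isomorphism from the sum of the even terms to the sum of the odd terms. This says that $([E]-[F])^r=0$.

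For (\ref{cancel}), by (\ref{eq:stable}) we may pass to multiples again and assume that $E\oplus C\iso F\oplus C$. Exchanging one copy at a time gives $kE\oplus C\iso kF\oplus C$ for every $k$. So by (\ref{summand}) we may also assume that $C$ is a summand of both $E$ and $F$. Add to both sides of $E\oplus C\iso F\oplus C$ a complement of $C$ in $E$, or alternatively a complement of $C$ in $F$. The two results are $E\oplus E\iso F\oplus E$ and $E\oplus F\iso F\oplus F$. Hence $2E\iso2F$.
\end{proof}

Next comes the Newton step. Let
\[
  p(t)=\frac{r\,t^2-t^{2r}}{r-1}.
\]
If $v$ is an idempotent in a commutative $\Q$-algebra, then $p(v)=v$ and $p'(v)=0$. By Taylor's formula, for every $e$ in the algebra,
\begin{equation}\label{eq:newton}
  p(e)-v \quad\text{is divisible by}\quad (e-v)^2.
\end{equation}

\begin{proposition}\label{prop:newton}
For every regular bundle $E$ there is a regular bundle $E'$ with $\cl{E'}=p(\cl{E})$.
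\end{proposition}

\begin{proof}
Let $n=\rk E$. The bundles $E^{\otimes2r}$ and $F=n^{2r-2}E^{\otimes2}$ are both regular of rank $n^{2r}$. By Lemma~\ref{lem:maps}, $rF\iso E^{\otimes2r}\oplus E'$ for some bundle $E'$. It is regular of rank $(r-1)n^{2r}$, and
\[
  [E']=r[F]-[E]^{2r}=n^{2r}\bigl(r\cl{E}^2-\cl{E}^{2r}\bigr). \qedhere
\]
\end{proof}

\textit{Remark.} The usual polynomial $3t^2-2t^3$ also satisfies (\ref{eq:newton}), but to use it one would have to embed $2E^{\otimes3}$ in $3nE^{\otimes2}$ by general position. The positive coefficient of $p$ is $r$ times as large as the negative one, which is exactly the room that Lemma~\ref{lem:maps} requires.

These two propositions suffice to glue regular bundles.

\begin{theorem}\label{thm:regular}
An orbifold groupoid whose stabilizers have bounded order has a regular bundle.
\end{theorem}

\begin{proof}
Let $N$ be a common multiple of the orders of the stabilizers. On a chart with group $S$, the constant bundle $V$ with fiber $(N/|S|)\,\C[S]$ is regular of rank $N$. It satisfies $V\otimes V\iso NV$, because $\C[S]\otimes\C[S]\iso|S|\,\C[S]$. Apply Lemma~\ref{lem:cover} to the images of the charts. We obtain an open cover $W_1,\dots,W_r$ of $\Gtop$ and, over each $W_i$, a regular bundle $V_i$ of rank $N$ with $V_i\otimes V_i\iso NV_i$. Thus $\cl{V_i}$ is idempotent.

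Suppose that we have a regular bundle $E$ over $U=W_1\cup\dots\cup W_{i-1}$, starting with $V_1$ over $W_1$. Choose $s$ with $2^s\geq r$, and apply Prop.~\ref{prop:newton} $s$ times over $U$, obtaining a regular bundle $F$ over $U$. Let $e$, $f$, $v$ be the normalized classes of the restrictions of $E$, $F$, $V_i$ to $U\cap W_i$. Then $f$ is obtained from $e$ by applying $p$ a total of $s$ times, so by (\ref{eq:newton}),
\[
  f-v \quad\text{is divisible by}\quad (e-v)^{2^s}.
\]
This power is zero by Prop.~\ref{prop:compare}(\ref{nilpotent}), so $f=v$. By Prop.~\ref{prop:compare}(\ref{cancel}), some multiples of $F$ and $V_i$ are isomorphic over $U\cap W_i$. (If the intersection is empty, take any multiples of equal rank.) Gluing them gives a regular bundle over $U\cup W_i$. When $i=r$ we have one over all of $\Gtop$.
\end{proof}

\section{Presentations of Orbifolds}\label{sec:pres}

It remains to convert bundles into presentations, which is done by the usual frame construction.

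\begin{lemma}\label{lem:frames}
Let $K$ be a compact Lie group, and let $Q\to\GG_0$ be a right principal $K$-bundle with a commuting left action of $\GG$.
\begin{enumerate}
\item\label{general} The translation groupoid $\HH=\GG\ltimes Q$ is an orbifold groupoid with an action of $K$, and $\HH\rtimes K$ is equivalent to $\GG$.
\item\label{free} If each $S_x$ acts freely on $Q_x$, then $P=\GG\backslash Q$ is a smooth $K$-manifold, and $P\rtimes K$ is equivalent to $\GG$.
\end{enumerate}
\end{lemma}

\begin{proof}
The groupoid $\HH$ is proper and \'etale because $\GG$ is. An arrow of $\HH\rtimes K$ from $q$ to $q'$ is a pair $(g,k)$ with $gq=q'k$. Given $q$, $q'$ and an arrow $g$ between their base points, there is exactly one such $k$, and it depends smoothly on these data. So the projection $\HH\rtimes K\to\GG$ is fully faithful. On objects it is the surjective submersion $Q\to\GG_0$, which proves (\ref{general}).

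In case (\ref{free}), the space $P=\HH_{\mathrm{top}}$ is Hausdorff and second countable. Over a chart $\tilde U$ with group $S$ it is the quotient of $Q|_{\tilde U}$ by a free action of the finite group $S$. Hence $P$ is a manifold, the action of $K$ descends to it, and $Q\to P$ is a principal $\GG$-bundle. Since $Q\to\GG_0$ is a principal $K$-bundle, $Q$ is an equivalence between $\GG$ and $P\rtimes K$.
\end{proof}

\begin{theorem}[Pardon]\label{thm:bounded}
An orbifold groupoid whose stabilizers have bounded order has a presentation $P\rtimes U(n)$.
\end{theorem}

\begin{proof}
Take a regular bundle, by Theorem~\ref{thm:regular}. Its fibers are faithful representations, so Lemma~\ref{lem:frames}(\ref{free}) applies to its bundle of unitary frames.
\end{proof}

For a gerbe, the stabilizers can be placed in the center of the group.

\begin{theorem}[Henriques--Metzler]\label{thm:gerbe}
Let $\GG$ represent a gerbe with trivial finite abelian band $A$ on a smooth manifold $M$. Then $\GG$ has a presentation $P\rtimes K$ in which $K$ is a finite product of unitary groups, $A$ is embedded in the center of $K$, and $P$ is a principal $K/A$-bundle over $M$.
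\end{theorem}

\begin{proof}
By Theorem~\ref{thm:regular} there is a regular bundle $E$ on $\GG$; write its rank as $n|A|$. Since the band is trivial, $A$ acts on $E$ by automorphisms that commute with all arrows. So for each character $\chi$ of $A$, the $\chi$-eigenspaces form a bundle $E_\chi$ on $\GG$, and its rank is $n$ by regularity.

Choose characters $\chi_1,\dots,\chi_l$ whose kernels have trivial intersection, for instance one for each cyclic factor of $A$. Let $Q$ be the fiber product over $\GG_0$ of the unitary frame bundles of $E_{\chi_1},\dots,E_{\chi_l}$, and let $K=U(n)^l$. An element $a\in A\iso S_x$ acts on $Q_x$ as the central element
\[
  \iota(a)=\bigl(\chi_1(a)I,\dots,\chi_l(a)I\bigr)\in K.
\]
Since $\iota$ is injective, this action is free, and Lemma~\ref{lem:frames}(\ref{free}) gives a presentation $P\rtimes K$. Over a chart $\tilde U\subset M$ the manifold $P$ is $Q|_{\tilde U}/\iota(A)$. Hence $P\to M$ is a principal $K/\iota(A)$-bundle.
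\end{proof}

Note: the rank in Theorem~\ref{thm:regular}, and hence the size of the unitary groups above, can be chosen to depend only on $m$ and on a bound $b$ for the stabilizer orders. Otherwise there would be, for each $n$, an orbifold groupoid of dimension $m$ with stabilizer orders at most $b$ and with no regular bundle of rank $n$. Their disjoint union would contradict the theorem. Our construction is wasteful with rank, and for good explicit values the reader should consult \cite{BL1} and \cite{BL2}.

If the stabilizer orders are unbounded, there is no regular bundle. One still has the almost-presentation theorem of \cite{HM}. The proof below is the original construction, with its two steps performed at once.

\begin{theorem}[Henriques--Metzler]\label{thm:PI}
Let $\GG$ be an orbifold groupoid with $\Gtop$ connected, and let $T=S^0_x$ for some $x$. Then $\GG$ is equivalent to $\HH\rtimes K$, where $K=O(m)\times\Aut(T)$ acts on a purely ineffective orbifold groupoid $\HH$ with trivial abelian band $Z(T)$.
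\end{theorem}

\begin{proof}
In a chart with group $S$, each $S^0_y$ is the kernel of the linear action $S\to GL(m,\R)$. So the groups $S^0_y$ form a locally constant family, on which $\GG$ acts by conjugation. By connectedness they are all isomorphic to $T$. Fix an invariant metric, and let $Q$ be the space of triples $(y,\xi,\phi)$, where $\xi$ is an orthonormal frame at $y\in\GG_0$ and $\phi:T\to S^0_y$ is an isomorphism. This is a principal $K$-bundle with a commuting action of $\GG$, so Lemma~\ref{lem:frames}(\ref{general}) applies with $\HH=\GG\ltimes Q$.

An element of $S_y$ fixes $\xi$ exactly when it lies in $S^0_y$, and it then fixes $\phi$ exactly when it is central in $S^0_y$. Such an element fixes every point of $Q$ over a chart centered at $y$. Thus $\HH$ is purely ineffective, and its stabilizer at $(y,\xi,\phi)$ is $\phi(Z(T))$. The maps $\phi|_{Z(T)}$ trivialize the band, since an arrow $g$ carries $\phi$ to $g\phi g^{-1}$.
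\end{proof}

When $Z(T)$ is trivial, Lemma~\ref{lem:frames}(\ref{free}) applies to the same $Q$. This gives the following result, which \cite{HM} attributes to Edidin, Hassett, Kresch and Vistoli \cite{EHKV}.

\begin{cor}\label{cor:center}
A connected orbifold groupoid whose groups $S^0_x$ have trivial center is presentable.
\end{cor}

Theorem~\ref{thm:bounded} and Cor.~\ref{cor:center} leave one case of the presentation problem for connected orbifolds untouched. To treat it by the present method, one would need a replacement for the regular representation.

\medskip
\textbf{QUESTION:} Is a connected orbifold groupoid presentable when its stabilizers have unbounded order and its groups $S^0_x$ have nontrivial center?

\begin{thebibliography}{EHKV}

\bibitem[BL1]{BL1}
E.~Becerra and E.~Lupercio, \emph{Regular bundles on orbifolds: a short proof of presentability}, arXiv:2609.08125 (2026).

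\bibitem[BL2]{BL2}
E.~Becerra and E.~Lupercio, \emph{Regular bundles on orbifolds II: ranks and obstructions}, arXiv:2610.02555 (2026).

\bibitem[dJ]{dJ}
A.~J. de Jong, \emph{A result of Gabber}, preprint, Columbia University.

\bibitem[EHKV]{EHKV}
D.~Edidin, B.~Hassett, A.~Kresch and A.~Vistoli, \emph{Brauer groups and quotient stacks}, Amer. J. Math. \textbf{123} (2001), 761--777.

\bibitem[En]{En}
R.~Engelking, \emph{Dimension theory}, North-Holland, Amsterdam, 1978.

\bibitem[Ga]{Ga}
O.~Gabber, \emph{Some theorems on Azumaya algebras}, Lecture Notes in Math. 844, Springer, 1981, 129--209.

\bibitem[Go]{Go}
K.~R. Goodearl, \emph{Power-cancellation of groups and modules}, Pacific J. Math. \textbf{64} (1976), 387--411.

\bibitem[Gr]{Gr}
A.~Grothendieck, \emph{Le groupe de Brauer I}, Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 46--66.

\bibitem[HM]{HM}
A.~Henriques and D.~S. Metzler, \emph{Presentations of noneffective orbifolds}, Trans. Amer. Math. Soc. \textbf{356} (2004), 2481--2499. Numbering follows the preprint of February 2003.

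\bibitem[LO]{LO}
W.~L\"uck and B.~Oliver, \emph{The completion theorem in $K$-theory for proper actions of a discrete group}, Topology \textbf{40} (2001), 585--616.

\bibitem[Mo]{Mo}
I.~Moerdijk, \emph{Orbifolds as groupoids: an introduction}, Contemp. Math. 310, Amer. Math. Soc., 2002, 205--222.

\bibitem[MM]{MM}
I.~Moerdijk and J.~Mr\v{c}un, \emph{Introduction to foliations and Lie groupoids}, Cambridge Univ. Press, 2003.

\bibitem[Pa]{Pa}
J.~Pardon, \emph{Enough vector bundles on orbispaces}, Compos. Math. \textbf{158} (2022), 2046--2081.

\bibitem[Se]{Se}
G.~Segal, \emph{Equivariant $K$-theory}, Publ. Math. IH\'ES \textbf{34} (1968), 129--151.

\end{thebibliography}

\end{document}
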